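\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[OT2,T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\operatorname{P}}
\newcommand{\BB}{\mathbb}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\VC}{V_{\BB C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\m}{\mathbf m}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\Cay}{\mathcal C}
\newcommand{\Pol}{\mathcal P}
\newcommand\textcyr[1]{{\fontencoding{OT2}\fontfamily{wncyr}\selectfont #1}}
\newcommand{\Zh}{\textit{\textcyr{Zh}}}

\begin{document}

\title{\bf The Second Order Pole and Its Analogues for All Symmetric Tube Domains}
\author{Claude}
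\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine obtained the projectors onto the three irreducible
components of the quaternionic Laurent polynomials, and with them a
reproducing formula, by splitting a second order pole into two simple poles.
We extend their theorem from $U(2)$ to the Shilov boundary of every
irreducible symmetric tube domain, and from Laurent polynomials to smooth
functions and distributions. The limit formula comes from an exact identity:
a signed sum of the split kernels is supported in the causal diamond spanned
by the poles. This sum is always a measure precisely when the Peirce constant
is $1$ or $2$, which includes the quaternionic case. We also express all the
projectors by contour integrals that need no regularization.
\end{abstract}

\section{Introduction}

Identify the complexified quaternions $\HC$ with the $2\times2$ complex
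matrices and write $N(Z)=\det Z$. In \cite{FL2} Frenkel and Libine showed that
$\Zh=\BB C[z_{11},z_{12},z_{21},z_{22},N(Z)^{-1}]$ is a sum of three
irreducible representations $\Zh^+$, $\Zh^0$, $\Zh^-$ of the conformal Lie
algebra. Continuing \cite{FL1}, they studied the integrals
$$
(I^{\pm\pm}f)(Z_1,Z_2)=\frac i{2\pi^3}\int_{U(2)}
\frac{f(W)\,dV}{N(W-Z_1)\,N(W-Z_2)},
$$
where the signs record whether $Z_j$ lies in $\BB D^+=\{ZZ^*<1\}$ or in
$\BB D^-=\{ZZ^*>1\}$. Setting $Z_1=Z_2$ in $I^{++}$ and $I^{--}$ gives the
projectors onto $\Zh^\pm$. The mixed integrals diverge as $Z_1$ and $Z_2$ meet.
Theorem 15 of \cite{FL2} says that the two divergences cancel and that the
projector onto $\Zh^0$ is
\begin{equation}\label{FL}
(\P^0f)(Z)=-\lim_{Z_1,Z_2\to Z}\bigl((I^{+-}+I^{-+})f\bigr)(Z_1,Z_2),
\qquad f\in\Zh,\quad Z\in U(2).
\end{equation}
The sum of the three projectors is their reproducing formula. Analogues were
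later found for split quaternions \cite{Li} and for quaternion-valued functions
\cite{FL3,FL4}. All of these are results in dimension four, for finite linear
combinations of matrix coefficients.

The group $U(2)$ is the Shilov boundary of a tube domain of rank two, and
$N(W-Z)^{-2}$ is its Cauchy--Szeg\H o kernel. On the Shilov boundary $S$ of an
irreducible symmetric tube domain of rank $r$ the Laurent polynomials split
into as many as $r+1$ components $\Zh_q$ \cite{KV,Sa,OZ}. The
Cauchy--Szeg\H o integral over $S$ reaches at most two of them. We show that
(\ref{FL}) has an analogue for every such domain and every component.

We split the Cauchy--Szeg\H o kernel into $k$ factors with singularities at
$z_1,\dots,z_k$. Here $k=r$ if the Peirce constant $d$ is even and $k=r+1$ if
it is odd. Let $I^Af$ be the resulting integral when the points $z_j$ with
$j\in A$ are outside and the others are inside. With explicit signs
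$\varsigma_A$, our main result (Theorem \ref{main}) is that the projector onto
$\Zh_q$ is
\begin{equation}\label{main-intro}
(\P_qf)(z)=\lim_{z_1,\dots,z_k\to z}\ \sum_{|A|=q}\varsigma_A\,
(I^Af)(z_1,\dots,z_k),\qquad f\in C^\infty(S).
\end{equation}
The limit is taken over all causally ordered configurations in $S$, with no
condition on relative distances or directions. For $S=U(r)$ the integral is
$\int f(W)\prod_j\det(1-Z_jW^{-1})^{-1}dW$ and $\varsigma_A=(-1)^{|A|}$, so
$r=2$ gives (\ref{FL}).

The proof of (\ref{FL}) in \cite{FL2} evaluates the integrals on a generator
of $\Zh^0$. Our proof does not evaluate the divergent terms. We show that
$I^A$ sees only the component with $q=|A|$, and that the kernel of
$\sum_A\varsigma_AI^A$ vanishes outside the causal diamond between $z_1$ and
$z_k$. This gives more than (\ref{FL}) even for quaternions. There the
reproducing formula extends to all continuous and all integrable functions,
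and the projector formula to all of $L^2$ (Theorem \ref{rough}).

Frenkel and Libine regard the separation of $Z_1$ and $Z_2$ as a drawback of
(\ref{FL}), and hope for more freedom in the choice of integration cycles. In
Theorem \ref{contour} we remove the separation for all tube domains. For
quaternions, $\P^0$ becomes a single integral of the kernel $N(W-Z)^{-2}$ over
a compact cycle that avoids its singularities.

Several ingredients have precedents. For $d=2$ the role of $|A|$ reflects the
description of the components by theta correspondence \cite{LZ}. The
two-point operators of Section \ref{estimate-section} are singular relatives
of the holographic operators of \cite{KP,Na}. For $d=1$ and scalar poles our
kernel is a case of the Dixon--Anderson density \cite{An}. A different
approach to the non-holomorphic components, through
$\bar\partial$-cohomology, is developed in \cite{FG,GI}.

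Section \ref{prelim-section} collects the facts we use. In Section
\ref{split-section} we define the integrals $I^A$, and in Section
\ref{boundary-section} we construct their boundary values. Sections
\ref{support-section} and \ref{estimate-section} locate and estimate the total
kernel. The main theorem is proved in Section \ref{main-section} and extended
to non-smooth functions in Section \ref{rough-section}. Section
\ref{contour-section} contains the contour formula. In Section
\ref{quat-section} we return to quaternions and check that the causal ordering
is necessary there. For the other domains we do not determine the largest
possible approach region.

\section{Preliminaries}\label{prelim-section}

Our general reference is \cite{FK2}. Let $V$ be a simple Euclidean Jordan
algebra of rank $r\ge2$ and Peirce constant $d$. Thus $V$ consists of Hermitian
matrices over $\BB R$, $\BB C$, $\BB H$ or, for $r=3$, $\BB O$ ($d=1,2,4,8$), or
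$V=\BB R^{1,d+1}$ and $r=2$. Put
$$
a=d/2,\qquad s=\dim V/r=1+(r-1)a .
$$
We write $e$ for the unit, $\Delta$ for the determinant,
$(x|y)=\operatorname{tr}(xy)$, $L(x)$ for multiplication by $x$, $U_x$ for the
quadratic representation, and $V(c,\lambda)$ for the Peirce spaces of an
idempotent $c$. The open cone $\Omega$ defines an order: $x<y$ means
$y-x\in\Omega$, and $x\le y$ means $y-x\in\overline\Omega$. Let
$[x,x']=\{y;\ x\le y\le x'\}$.

The ordered eigenvalues are continuous and strictly increasing for $<$
\cite{Hi}. Two elements of $\overline\Omega$ are orthogonal if and only if their
support idempotents are. If $0\le x\le y$ and $y$ has support $c$, then
$x\in V(c,1)$. The rank is subadditive, because $\Delta(u+tx)$ has degree at
most $\rk x$ in $t$, with equality for $u=e$. Finally,
$|\Delta(u+iy)|\ge\Delta(u)$ for $u\in\Omega$ and $y\in V$. On $\Omega+iV$ we use
the powers of $\Delta$ that are positive on $\Omega$.

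Let $\BB D^+\subset\VC$ be the open unit ball of the spectral norm and
$\BB D^-=\{z;\ z^{-1}\in\BB D^+\}$. The Shilov boundary is
$S=\{w;\ \bar w=w^{-1}\}$. The connected linear automorphism group $K$ of
$\BB D^+$ contains all $U_w$ with $w\in S$ and acts transitively on $S$. The
stabilizer of $e$ consists of automorphisms of $V$; let $K_0$ be its identity
component. Let $\sigma$ be the $K$-invariant probability measure on $S$.

A Jordan frame determines principal minors $\Delta_1,\dots,\Delta_r=\Delta$. For
integers $m_1\ge\dots\ge m_r$ let $\Pol_\m$ be the span, over all frames, of the
functions $\Delta_\m=\Delta_1^{m_1-m_2}\cdots\Delta_r^{m_r}$. These spaces are
irreducible and inequivalent under $K$, and
$$
\Zh=\BB C[\VC][\Delta^{-1}]=\bigoplus_\m\Pol_\m
$$
is dense in $L^2(S)$. On $S$ we have
$\overline{\Pol_\m}=\Pol_{(-m_r,\dots,-m_1)}$. Each $\Pol_\m$ contains a unique
$K_0$-invariant $\phi_\m$ with $\phi_\m(e)=1$.

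The function $h(z,w)=\Delta(\bar w)\Delta(\bar w^{-1}-z)$ is a $K$-invariant
polynomial in $z$ and $\bar w$, and $h(w,z)=\overline{h(z,w)}$. By \cite{FK1},
locally uniformly on $\BB D^+\times\overline{\BB D^+}$,
\begin{equation}\label{FK}
h(z,w)^{-\nu}=\sum_{m_r\ge0}(\nu)_\m K_\m(z,w),\qquad
(\nu)_\m=\prod_{i=1}^r\bigl(\nu-(i-1)a\bigr)_{m_i},
\end{equation}
where $K_\m$ is the reproducing kernel of $\Pol_\m$ for the Fischer product. The
Cauchy--Szeg\H o formula states that
$f(z)=\int_Sh(z,w)^{-s}f(w)\,d\sigma(w)$ for $z\in\BB D^+$ and $f$ holomorphic
near $\overline{\BB D^+}$.

The Cayley transform $\Cay(x)=(e+ix)(e-ix)^{-1}$ maps $V+i\Omega$ onto $\BB D^+$
and $V$ onto $\{w\in S;\ \Delta(e+w)\ne0\}$. It pulls $\sigma$ back to a multiple
of $|\Delta(e+iy)|^{-2s}dy$, and
\begin{equation}\label{cayley}
h\bigl(\Cay(x),\Cay(y)\bigr)^{-\nu}
=2^{-r\nu}\Delta(e-ix)^\nu\,\Delta(e+i\bar y)^\nu\,
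\Delta\bigl(i(\bar y-x)\bigr)^{-\nu}.
\end{equation}

Let $\kappa=1$ if $d$ is even and $\kappa=2$ if $d$ is odd. Put
$$
k=r+\kappa-1,\qquad Q=\{q\in\kappa\BB Z;\ 0\le q\le k\}.
$$
The numbers $\ell_i(\m)=m_{r-i}+ia$, $0\le i<r$, increase with $i$. Set
$\ell_i=-\infty$ for $i<0$ and $\ell_i=+\infty$ for $i\ge r$. Then
$$
\Zh=\bigoplus_{q\in Q}\Zh_q,\qquad
\Zh_q=\bigoplus_{\ell_{q-\kappa}(\m)<0\le\ell_q(\m)}\Pol_\m .
$$
These are the irreducible components for the action of the conformal Lie
algebra obtained from $f\mapsto(\det g')^{1/2}f\circ g$ \cite{Sa,OZ}, although
our proofs use only their definition. For $S=U(2)$ the spaces $\Zh_0$, $\Zh_1$,
$\Zh_2$ are $\Zh^+$, $\Zh^0$, $\Zh^-$. Let $\P_q$ be the orthogonal projector of
$L^2(S)$ onto the closure of $\Zh_q$. It commutes with the Laplacian of $S$, so
it preserves smoothness and real analyticity.

\section{Splitting the Pole}\label{split-section}

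In this section we define the integrals $I^A$ and show that each of them
annihilates all components but one. We use the exponents
$$
\nu_1=1-(\kappa-1)a,\qquad \nu_2=\dots=\nu_k=a,\qquad \nu_1+\dots+\nu_k=s .
$$
They all equal $1$ when $d=2$ and $\frac12$ when $d=1$. The numbers
$b_j=a-\nu_j$ are non-negative integers with sum $\kappa a-1$.

From now on $A$ denotes a subset of $\{1,\dots,k\}$ with $|A|\in Q$. Then
$\nu_A=\sum_{j\in A}\nu_j$ is an integer. Let $z_j\in\BB D^-$ for $j\in A$ and
$z_j\in\BB D^+$ otherwise. For $w\in S$ put
$$
H_A(\z;w)=\Delta(-w)^{\nu_A}\prod_{j\in A}\Delta(z_j)^{-\nu_j}
h(w,\bar z_j^{-1})^{-\nu_j}\prod_{j\notin A}h(z_j,w)^{-\nu_j},
$$
$$
(I^Af)(\z)=\int_SH_A(\z;w)f(w)\,d\sigma(w),\qquad
\varsigma_A=\begin{cases}(-1)^{|A|}&\text{if $d$ is even},\\
(-1)^{\sum_{j\in A}j}&\text{if $d$ is odd}.\end{cases}
$$
Since $h(z,w)=\Delta(w-z)/\Delta(w)=\Delta(z)\Delta(-w)^{-1}h(w,\bar z^{-1})$,
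the kernel is a branch of $\prod_jh(z_j,w)^{-\nu_j}$. For even $d$ it is simply
$\Delta(w)^s\prod_j\Delta(w-z_j)^{-\nu_j}$. For odd $d$ we need values of
$\log\Delta(z_j)$. Our points will lie near a chart $g\Cay(V)$, $g\in K$, and we
take all these values from one continuous branch near that chart. The choice
of this branch does not matter, because $\nu_A\in\BB Z$. With this convention
$H_A(g\z;gw)=H_A(\z;w)$ for $g\in K$.

The next lemma is a form of Weyl's eigenvalue inequalities.

\begin{lem}\label{weyl}
Let $f_j\in\Pol_{\m^j}$ be finitely many functions with
$\int_S\prod_jf_j\,d\sigma\ne0$. If $i_j\ge0$ and $\sum_ji_j\le r-1$, then
$\sum_jm^j_{i_j+1}\ge0$.
\end{lem}

\begin{proof}
By multilinearity we may assume that $f_j=\Delta_{\m^j}$ for some frame depending
on $j$. Let $e_j$ be the sum of the first $i_j$ idempotents of that frame. The
rank of $\sum_je_j$ is less than $r$, so some primitive idempotent $c$ is
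orthogonal to every $e_j$. The operator $g_t=U_{e-c+tc}$ acts on $V(c,0)$,
$V(c,\frac12)$, $V(c,1)$ by $1$, $t$, $t^2$, and $\Delta(g_tw)=t^2\Delta(w)$.

Every principal minor is an iterated directional derivative of $\Delta$, up to a
constant. Hence $\Delta_i(g_tw)$ is a polynomial of degree at most $2$ in $t$.
For the $j$-th frame and $i\le i_j$ it is independent of $t$, since
$V(e_j,1)\subset V(c,0)$. Thus $f_j(g_tw)$ is a Laurent polynomial in $t$ of
degree at most $2m^j_{i_j+1}$. But $g_t\in K$ for $|t|=1$, so
$\int_S\prod_jf_j(g_tw)\,d\sigma$ is a non-zero constant. The inequality
follows.
\end{proof}

\begin{prop}\label{selection}
For every $f\in L^2(S)$ we have $I^Af=I^A\P_{|A|}f$.
\end{prop}

\begin{proof}
Let $q=|A|$, and suppose that $f\in\Pol_\m$ and $I^Af\ne0$. The coefficient
$(\nu_j)_{\mathbf n}$ contains the factor $(-b_j)_{n_2}$. So by (\ref{FK}) there
are $g_j\in\Pol_{\mathbf n^j}$ with $n^j_r\ge0$ and $n^j_2\le b_j$ such that
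$$
\int_S(f\Delta^{\nu_A})\prod_{j\in A}g_j\prod_{j\notin A}\bar g_j\,d\sigma\ne0 .
$$
If $q<r$, apply Lemma \ref{weyl} with index $1$ for each $g_j$, index $0$ for
each $\bar g_j$, and index $r-1-q$ for $f\Delta^{\nu_A}$. We get
$m_{r-q}+\nu_A+\sum_{j\in A}b_j\ge0$, that is, $\ell_q(\m)\ge0$.

If $q\ge\kappa$, apply the lemma in the same way to the conjugate integral, with
index $q-\kappa$ for $\overline{f\Delta^{\nu_A}}$. The indices add up to
$(k-q)+(q-\kappa)=r-1$. We get
$$
m_{r-q+\kappa}\le-\nu_A+\sum_{j\notin A}b_j=-qa+\kappa a-1,
$$
that is, $\ell_{q-\kappa}(\m)\le-1$. Hence $f\in\Zh_q$.
\end{proof}

\section{Boundary Values on Causal Chains}\label{boundary-section}

A {\em chain based at $z=ge$}, where $g\in K$, is a tuple $\z$ of the form
$$
z_j=g\Cay(x_j),\qquad x_1<x_2<\dots<x_k .
$$
Its {\em diamond} is the compact set $g\Cay([x_1,x_k])$. These notions depend on
$z$ but not on $g$. An example is $z_j=e^{i\theta_j}z$ with
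$-\pi<\theta_1<\dots<\theta_k<\pi$. In this section we show that $I^Af$ has a
boundary value at every chain.

Join $x_1<\dots<x_k$ by the piecewise linear path with $x(j)=x_j$, and continue
it to all $t\in\BB R$ with velocity $e$. For $y\in V$ each ordered eigenvalue of
$y-x(t)$ decreases strictly from $+\infty$ to $-\infty$. Let
$\tau_1,\dots,\tau_r$ be the times at which they vanish. Then
\begin{equation}\label{tau}
\sgn\Delta(y-x_j)=\sgn\prod_i(\tau_i-j),\qquad
r-\rk(y-x_j)=\#\{i;\ \tau_i=j\}.
\end{equation}
Moreover, $y\in[x_1,x_k]$ if and only if all $\tau_i$ lie in $[1,k]$.

\begin{lem}\label{nopinch}
Let $x_1<\dots<x_k$ and $y\in V$. Suppose that
$\xi_j\in\overline\Omega\cup(-\overline\Omega)$ satisfy $\xi_j(y-x_j)=0$ and
$\sum_j\xi_j=0$. Then all $\xi_j$ vanish.
\end{lem}

\begin{proof}
Suppose not. Let $\xi\neq0$ be the sum of the non-negative $\xi_j$, with support
$c$ and rank $\rho$. The remaining $\xi_j$ add up to $-\xi$. Hence all $\xi_j$
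lie in $V(c,1)$, and $\sum_j\rk\xi_j\ge2\rho$.

The elements $U_cx_j$ increase strictly in the rank $\rho$ algebra $V(c,1)$. Put
$u_j=U_c(y-x_j)$. The Peirce rules give $\xi_ju_j=0$, so $(\xi_j|u_j^2)=0$ and
$\rk\xi_j\le\rho-\rk u_j$. Now (\ref{tau}), applied in $V(c,1)$, gives
$\sum_j\rk\xi_j\le\rho$. This is a contradiction.
\end{proof}

Define holomorphic functions on $V-i\Omega$ and $V+i\Omega$ respectively by
$$
v_j^+(y)=\Delta(iy)^{-\nu_j},\qquad
v_j^-(y)=e^{-i\pi r\nu_j}\Delta(-iy)^{-\nu_j}.
$$
Both continue holomorphically across any invertible $y\in V$. If $y$ has $l$
negative eigenvalues, then $v_j^-(y)/v_j^+(y)=e^{-2\pi i\nu_jl}$. Since
$2\nu_j\equiv d\pmod 2$,
\begin{equation}\label{jump}
v_j^-(y)=\bigl(\sgn\Delta(y)\bigr)^d\,v_j^+(y).
\end{equation}
Let $\epsilon_j=-1$ for $j\in A$ and $\epsilon_j=+1$ otherwise. For
$z_j'=\Cay(x_j')$ with $x_j'\in V+i\epsilon_j\Omega$ close to $V$, and
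$w=\Cay(y)$, formula (\ref{cayley}) gives
\begin{equation}\label{chart}
H_A(\z';w)\,d\sigma(w)=C_0\prod_j\Delta(e-ix_j')^{\nu_j}\cdot\Delta(e-iy)^{-s}
\prod_jv_j^{\epsilon_j}(y-x_j')\,dy,
\end{equation}
where $C_0>0$ depends only on $V$.

\begin{prop}\label{boundary}
Let $x_1<\dots<x_k$. For any $J\subset\{1,\dots,k\}$ and any signs $\epsilon_j$,
the product $F(y)=\prod_{j\in J}v_j^{\epsilon_j}(y-x_j')$ converges in
$\mathcal D'(V)$ as $x_j'\to x_j$ within $V+i\epsilon_j\Omega$.

Consequently, for $f\in C^\infty(S)$, the function $(I^Af)(\z')$ has a limit
$(I^Af)(\z)$ as $\z'$ tends to a chain $\z$. This limit is a distribution in
$f$.
\end{prop}

\begin{proof}
We deform the real domain of integration, as in the theory of hyperbolic
polynomials \cite{ABG}. Fix $y_0\in V$. There are $\eta,u_j\in V$ such that
$$
\epsilon_j\bigl(\eta+u_j(y_0-x_j)\bigr)\in\Omega\qquad\text{for all }j\in J.
$$
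Otherwise the subspace of all tuples $(\eta+u_j(y_0-x_j))_j$ would miss the open
convex cone $\prod_j\epsilon_j\Omega$. A separating functional would be a
non-zero tuple $\xi_j\in\epsilon_j\overline\Omega$ with $\sum_j\xi_j=0$ and
$\xi_j(y_0-x_j)=0$, contrary to Lemma \ref{nopinch}.

Write $x_j'=x_j''+i\epsilon_j\omega_j$ with $x_j''\in V$ and
$\omega_j\in\overline\Omega$. The operator $\exp(-itL(u_j))$ preserves
$|\Delta|$ for real $t$. It sends $i\epsilon_j(y-it\eta-x_j')$ to an element with
real part
$$
\omega_j+t\epsilon_j\bigl(\eta+u_j(y-x_j'')\bigr)+O(t^2).
$$
So there are $\delta,t_0>0$ such that, for $y$ near $y_0$, $x_j'$ near $x_j$ and
$0\le t\le t_0$,
$$
|\Delta(y-it\eta-x_j')|\ge\Delta(\omega_j+\delta te)\ge(\delta t)^r .
$$
Thus $F$ continues analytically to the points $y-it\eta$, and
$|F(y-it\eta)|\le Ct^{-p}$ for some integer $p$, uniformly in the $x_j'$. For
$t>0$ this continuation has a limit as $x_j'\to x_j$.

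Let $\phi$ be a test function supported near $y_0$ and let $D=-i\partial_\eta$.
Integration by parts, as in \cite[Theorem 3.1.15]{Ho}, gives
$$
\int F\phi\,dy=\int F(y-it_0\eta)\sum_{n=0}^p\frac{t_0^nD^n\phi}{n!}\,dy
+\int_0^{t_0}\!\!\int F(y-it\eta)\frac{t^pD^{p+1}\phi}{p!}\,dy\,dt .
$$
Dominated convergence proves the first assertion.

By (\ref{chart}), the second assertion holds for $f$ supported in the chart
$g\Cay(V)$. For small $\theta$ the tuple $\z$ is also a chain based at
$e^{i\theta}z$, with the same branches. The charts $e^{i\theta}g\Cay(V)$ cover $S$,
so a partition of unity finishes the proof.
\end{proof}

Since the limits are unrestricted, they depend continuously on the chain.

\section{Localization in the Diamond}\label{support-section}

For a chain $\z$ we define a distribution on $S$ by
$$
\langle\mu_\z,f\rangle=\sum_A\varsigma_A\,(I^Af)(\z).
$$
In this section we find its support and its moments. By $K$-invariance we may
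assume that $z_j=\Cay(x_j)$. For $f$ supported in $\Cay(V)$, (\ref{chart}) gives
\begin{equation}\label{muM}
\langle\mu_\z,f\rangle=\prod_j\Delta(e-ix_j)^{\nu_j}\,
\bigl\langle M_\x,\ \Delta(e-iy)^{-s}f(\Cay(y))\bigr\rangle,
\end{equation}
where
$$
M_\x=\begin{cases}
C_0\prod_j(v_j^+-v_j^-)(y-x_j)&\text{if $d$ is even},\\[3pt]
\frac12C_0\sum_\pm\prod_j\bigl(v_j^+\pm(-1)^jv_j^-\bigr)(y-x_j)
&\text{if $d$ is odd}.\end{cases}
$$
The products are multiplied out and interpreted by Proposition \ref{boundary}.

\begin{prop}\label{support}
The distribution $\mu_\z$ is supported in the diamond of $\z$. In particular,
(\ref{muM}) holds for all $f\in C^\infty(S)$.
\end{prop}

\begin{proof}
Let $y$ be in the support of $M_\x$. If $\Delta(y-x_j)\ne0$, the $j$-th factors
converge in $C^\infty$ near $y$. They can then be taken out of the limit and
evaluated by (\ref{jump}).

For even $d$ this shows that $\Delta(y-x_j)=0$ for $j=1,\dots,r$. So the $\tau_i$
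are $1,\dots,r$, and $y\in[x_1,x_k]$.

For odd $d$ it shows that the values of $\prod_i(\tau_i-t)$ at $t=1,\dots,r+1$
weakly alternate in sign. Suppose some $\tau_i\notin[1,r+1]$. Removing that
factor leaves a polynomial $R$ of degree $r-1$ whose values still weakly
alternate. Its $r$-th difference $\sum_j(-1)^j\binom r{j-1}R(j)$ vanishes and
has terms of one sign. So $R$ has $r+1$ zeros, which is impossible. Again
$y\in[x_1,x_k]$.

Finally, let $w$ be any point of the support of $\mu_\z$. For small $\theta\ne0$
the point $e^{i\theta}w$ lies in $\Cay(V)$ and in the support of
$\mu_{e^{i\theta}\z}$. By what we have proved, it lies in the diamond of
$e^{i\theta}\z$, regarded as a chain based at $e$. These diamonds stay in a
compact subset of $\Cay(V)$ as $\theta\to0$. Hence $w\in\Cay(V)$.
\end{proof}

\begin{prop}\label{moments}
For all sufficiently small $v\in\VC$,
$$
\bigl\langle M_\x,h(\cdot,v)^{-s}\bigr\rangle=\prod_jh(x_j,v)^{-\nu_j}.
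$$
In particular, $\langle M_\x,1\rangle=1$.
\end{prop}

\begin{proof}
Let $f=h(\cdot,u)^{-s}$ with $u\in\BB D^+$. Then $f=\P_0f$, so $I^Af=0$ for
$A\ne\emptyset$ by Proposition \ref{selection}. The complex conjugate of the
Cauchy--Szeg\H o formula gives
$\langle\mu_\z,f\rangle=(I^\emptyset f)(\z)=\prod_jh(z_j,u)^{-\nu_j}$. Take
$u=\Cay(iv^{-1})$ with $v\in\Omega$. By (\ref{cayley}) and (\ref{muM}),
$$
\bigl\langle M_\x,\Delta(v^{-1}-iy)^{-s}\bigr\rangle
=\prod_j\Delta(v^{-1}-ix_j)^{-\nu_j}.
$$
Since $\Delta(v)\Delta(v^{-1}-iy)=h(y,-iv)$, this is the stated identity on the
small elements of $-i\Omega$. Both sides are antiholomorphic, so it holds near
$0$.
\end{proof}

\section{A Uniform Estimate}\label{estimate-section}

The bounds of Section \ref{boundary-section} deteriorate when a chain
degenerates. In this section we obtain a bound for $M_\x$ that does not. We do
so by merging the poles one at a time.

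For a polynomial $g$ on $V$, let $g^x_l$ be the component of $g(x+\cdot)$ in
$\Pol_{(l)}$, where $(l)=(l,0,\dots,0)$. For $\beta>0$ put
$$
(B_\beta g)(x,x')=\sum_{l\ge0}\frac{(a)_l}{(\beta)_l}\,g_l^x(x'-x).
$$
This operator takes homogeneous polynomials to homogeneous polynomials in
$(x,x')$ of the same degree. So it also acts on formal power series.

\begin{lem}\label{twopoint}
\begin{enumerate}
\item For invertible $v$, $B_\beta$ takes the series $h(\cdot,v)^{-\beta}$ to
$h(x,v)^{a-\beta}h(x',v)^{-a}$.
\item There are $C,p$, depending only on $V$ and $\beta$, such that
$|(B_\beta g)(x,x')|\le C(1+\deg g)^p\sup_{[x,x']}|g|$ whenever $x<x'$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $h(x+y,v)=h(x,v)h(y,v')$, where $\overline{v'}=(\bar v^{-1}-x)^{-1}$. Also
$(a)_\m=0$ if $m_2>0$. So by (\ref{FK}) the image of $h(\cdot,v)^{-\beta}$ is
$h(x,v)^{-\beta}h(x'-x,v')^{-a}$. This proves part 1.

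The maps $U_u$, $u\in\Omega$, preserve the order and the spaces $\Pol_\m$. So in
part 2 we may take $x=0$ and $x'=e$. Let $c$ be a primitive idempotent. Applying
(\ref{FK}) with $\nu=a$ to $h(tc,e)=1-t$ and $h(te,e)=(1-t)^r$ gives
$$
\phi_{(l)}(c)=K_{(l)}(c,e)/K_{(l)}(e,e)=(a)_l/(ra)_l .
$$
Polynomials in $\Pol_\m$ with $m_2>0$ vanish on elements of rank one. Hence
$$
G(t):=\int_{K_0}g(t\,uc)\,du=\sum_l\frac{(a)_l}{(ra)_l}\,g_l^0(e)\,t^l .
$$
Choose an integer $n\ge0$ with $\beta+n>ra$. Let $\lambda$ be the beta
distribution on $[0,1]$ with moments $(ra)_l/(\beta+n)_l$. Since
$(\beta)_l(\beta+l)_n=(\beta)_n(\beta+n)_l$,
$$
(B_\beta g)(0,e)=\frac1{(\beta)_n}\int_0^1(\beta+t\partial_t)_n\,G(t)\,
d\lambda(t).
$$
On $[0,1]$ we have $|G|\le\sup_{[0,e]}|g|$. Markov's inequality for derivatives
of polynomials gives part 2 with $p=2n$.
\end{proof}

\begin{prop}\label{estimate}
If $g$ is a homogeneous polynomial, then $\langle M_\x,g\rangle$ is a homogeneous
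polynomial in $\x$ of the same degree. There are $C,p$, depending only on $V$,
such that for every polynomial $g$ and all $x_1<\dots<x_k$,
$$
|\langle M_\x,g\rangle|\le C(1+\deg g)^p\sup_{[x_1,x_k]}|g| .
$$
\end{prop}

\begin{proof}
Let $\beta_j=\nu_1+\dots+\nu_j$, so that $\beta_j\ge1$ for $j\ge2$. Put $g_k=g$ and
$$
g_{j-1}(y)=(B_{\beta_j}g_j)(y,x_j),\qquad j=k,\dots,2 .
$$
We claim that $\langle M_\x,g\rangle=g_1(x_1)$. By part 1 of Lemma
\ref{twopoint}, this procedure turns the series $h(\cdot,v)^{-s}$ into
$\prod_jh(x_j,v)^{-\nu_j}$. By Proposition \ref{moments}, the claim therefore
holds for the homogeneous terms of $h(\cdot,v)^{-s}$. As $v$ varies these span
all polynomials, because every $(s)_\m$ is positive. This proves the claim and
the first assertion.

Part 2 of Lemma \ref{twopoint} bounds $g_{j-1}$ on $[x_1,x_{j-1}]$ in terms of
$g_j$ on $[x_1,x_j]$. Iterating gives the estimate.
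\end{proof}

\section{The Projectors and the Reproducing Formula}\label{main-section}

\begin{thm}\label{main}
Let $V$ be any simple Euclidean Jordan algebra of rank at least two. Let
$f\in C^\infty(S)$, $q\in Q$ and $z\in S$.
\begin{enumerate}
\item For every chain $\z$ based at $z$,
\begin{equation}\label{exact}
\sum_{|A|=q}\varsigma_A\,(I^Af)(\z)=\langle\mu_\z,\P_qf\rangle,
\end{equation}
and $\mu_\z$ is supported in the diamond of $\z$.
\item As the chain shrinks to $z$ in an arbitrary way,
$$
(\P_qf)(z)=\lim\sum_{|A|=q}\varsigma_A\,(I^Af)(\z),\qquad
f(z)=\lim\sum_A\varsigma_A\,(I^Af)(\z).
$$
The errors are $O(\max_j\|z_j-z\|)$, uniformly in $z$ and in the chain.
\item If $f$ is real analytic, the restriction of (\ref{exact}) to small chains
extends holomorphically to a neighborhood of $(z,\dots,z)$ in $\VC^k$.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 follows from Propositions \ref{selection} and \ref{support}. For the rest
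we may take $z=e$. Put $\phi(y)=\Delta(e-iy)^{-s}(\P_qf)(\Cay(y))$ and
$\rho=\max_j\|x_j\|\le1$. Then $[x_1,x_k]\subset[-\rho e,\rho e]$.

Expand $\phi$ in a Chebyshev series on a cube containing $[-e,e]$ in its
interior. This gives $\phi=\sum_ng_n$ with $\deg g_n\le n$. The series converges
in $C^\infty$, and $\|g_n\|_{C^1}$ decreases faster than any power of $n$. By
$\langle M_\x,1\rangle=1$ and Proposition \ref{estimate},
$$
|\langle M_\x,\phi\rangle-\phi(0)|
\le\sum_n|\langle M_\x,g_n-g_n(0)\rangle|
\le C\rho\sum_n(1+n)^p\|g_n\|_{C^1}.
$$
The last sum is bounded by a fixed $C^{p'}$-norm of $\P_qf$. In view of
(\ref{muM}) this proves part 2, including the uniformity.

For part 3 let $\phi=\sum_ng_n$ be the Taylor series at $0$ instead. For small
chains $\langle M_\x,\phi\rangle=\sum_n\langle M_\x,g_n\rangle$. By Proposition
\ref{estimate}, the $n$-th term is a homogeneous polynomial of degree $n$ in
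$\x$, bounded by $C^{n+1}$ on a fixed ball of increasing tuples. Bernstein's
inequality for the growth of polynomials gives a bound of the same form on the
unit ball of $\VC^k$. By homogeneity the series converges uniformly near $0$ in
$\VC^k$.
\end{proof}

\section{Non-Smooth Functions}\label{rough-section}

In this section we drop the smoothness of $f$.

\begin{prop}\label{measure}
If $d\le2$, then $M_\x$ is a probability measure for all $x_1<\dots<x_k$. If
$d>2$ and the $x_j$ are multiples of $e$, then $M_\x$ is not a measure.
\end{prop}

\begin{proof}
Let $d$ be even and let $y_0$ be in the support of $M_\x$. Then the $\tau_i$ are
$1,\dots,r$. So $y_0-x_j$ has a simple eigenvalue $0$ and $j-1$ negative
eigenvalues. Near $y_0$ write $\Delta(y-x_j)=\lambda_j(y)D_j(y)$, where $\lambda_j$
is the small eigenvalue and $\sgn D_j=(-1)^{j-1}$. The gradient of $\lambda_j$ at
$y_0$ is a primitive idempotent $c_j$ with $c_j(y_0-x_j)=0$. These gradients are
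independent by Lemma \ref{nopinch}. Taking the limit along $x_j'=x_j\pm ite$, we
find that near $y_0$
$$
M_\x=C\prod_jD_j^{-\nu_j}\,\delta^{(\nu_j-1)}(\lambda_j),
$$
with $C\ne0$ independent of $y_0$. Recall that $\langle M_\x,1\rangle=1$. If
$d=2$, then $M_\x$ is a constant multiple of a positive measure, hence a
probability measure. If $d>2$, then $\nu_k\ge2$ and it is not a measure.

Let $d$ be odd. The number of negative eigenvalues of $y-x_j$ is non-decreasing
in $j$. Its parity alternates for $j=1,\dots,r+1$ only on the set where it equals
$j-1$ for all $j$. By (\ref{jump}), away from the hypersurfaces
$\Delta(y-x_j)=0$, the distribution $M_\x$ is a non-zero constant times
$\prod_j|\Delta(y-x_j)|^{-\nu_j}$ on that set and vanishes elsewhere. If $d>2$ and
$x_j=t_je$, this density is not integrable as the largest eigenvalue of $y$
approaches $t_k$, because $\nu_k>1$.

If $d=1$, then $|v_j^\pm(y\mp ite)|\le|\Delta(y)|^{-1/2}$, which is locally
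integrable. By Fubini's theorem $\prod_j|\Delta(y-x_j)|^{-1/2}$ is locally
integrable for almost every $\x$. For such $\x$, dominated convergence shows that
$M_\x$ equals the above density, so it is a probability measure. Continuity in
$\x$ gives the same for all $\x$.
\end{proof}

For $-\pi<\theta_1<\dots<\theta_k<\pi$ define
$$
(T_{q,\theta}f)(z)=\sum_{|A|=q}\varsigma_A\,
(I^Af)(e^{i\theta_1}z,\dots,e^{i\theta_k}z),\qquad T_\theta=\sum_qT_{q,\theta}.
$$

\begin{thm}\label{rough}
For every $V$ and every distribution $f$ on $S$, the radial boundary values
defining $T_{q,\theta}f$ exist in $\mathcal D'(S)$, and $T_{q,\theta}f\to\P_qf$ in
$\mathcal D'(S)$ as $\theta\to0$. If $d\le2$, then in addition:
\begin{enumerate}
\item $\int f\,d\mu_\z\to f(z)$ for every $f\in C(S)$, as a chain based at $z$
shrinks to $z$;
\item $T_\theta f\to f$ in norm for every $f$ in $C(S)$ or in $L^p(S)$,
$1\le p<\infty$;
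\item $T_{q,\theta}f\to\P_qf$ in norm for every $f\in L^2(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
Before and after the radial limit, each operator commutes with $K$ and has the
form $(Tf)(ge)=\langle\mu,f\circ g\rangle$ for a distribution $\mu$. So it acts on
$\Pol_\m$ by the scalar $\langle\mu,\phi_\m\rangle$. If a sequence of such $\mu$
converges, the Banach--Steinhaus theorem bounds these scalars by a fixed
polynomial in $\m$. The operators then converge on every distribution. Apply
this to Proposition \ref{boundary} and to Theorem \ref{main}.

If $d\le2$, then (\ref{muM}) and Proposition \ref{measure} give part 1. They also
bound the total variation of $\mu_\z$ by $\prod_j|\Delta(e-ix_j)|^{\nu_j}$, which
tends to $1$. By Minkowski's inequality the $T_\theta$ with $\theta$ small are
uniformly bounded on $C(S)$ and $L^p(S)$. Part 2 follows by density, and part 3
follows from $T_{q,\theta}=T_\theta\P_q$.
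\end{proof}

\section{Projectors without Regularization}\label{contour-section}

In this section we move the contours so that the poles can be merged under the
integral sign. Fix a frame $c_1,\dots,c_r$. For $f\in\Zh$ the average
$$
f^\natural(w_1,\dots,w_r)=\int_{K_0}f\Bigl(u\sum_iw_ic_i\Bigr)\,du
$$
is a symmetric Laurent polynomial. If $C$ is a path in $\BB C$, integration over
$C^{(m)}$ means that $m$ consecutive variables run along $C$ in their natural
order. For holomorphic integrands such iterated integrals depend only on the
homotopy class of $C$ with fixed ends \cite{Ch}.

Let $\gamma$ and $\gamma_0$ be the circles $|w-1|=\frac12$ and $|w|=\frac12$, both
traversed counterclockwise from $\frac12$. For $0\le l\le r$ put
$$
E_lf=C_1\int_{\gamma^{(r-l)}\times\gamma_0^{(l)}}f^\natural(w)
\prod_{i<j}(w_j-w_i)^d\prod_i\frac{dw_i}{(w_i-1)^s}.
$$
One branch of $(w-1)^s$ is continued along $\gamma$ and then along $\gamma_0$. The
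constant $C_1$ is fixed by $E_01=1$; the proof below shows that this is
possible. The integrand has no singularities on the domain of integration.

\begin{thm}\label{contour}
For every $V$ and every $f\in\Zh$ we have the identity of polynomials in $t$
$$
\sum_{q\in Q}t^q\,(\P_qf)(e)=\sum_{l=0}^r(1-t^\kappa)^{\lceil l/\kappa\rceil}E_lf .
$$
The value of $\P_qf$ at any invertible point $ge$, $g\in K_{\BB C}$, is obtained by
replacing $f$ with $f\circ g$.
\end{thm}

\begin{proof}
Take $z_j=\zeta_je$, where $\zeta_j=e^{i\theta_j}$ and $\theta_1<\dots<\theta_k$ are
small. Put
$$
\psi(w)=\prod_j(w-\zeta_j)^{-\nu_j},\qquad
\Psi=f^\natural(w)\prod_{i<j}(w_j-w_i)^d\prod_i\psi(w_i)\,dw_i .
$$
In terms of the eigenvalues $w_i=e^{i\alpha_i}$,
$-\pi<\alpha_1<\dots<\alpha_r<\pi$, the radial part of $\sigma$ is a multiple of
$\prod_{i<j}|w_j-w_i|^d\,d\alpha$. This is a multiple of
$\prod_{i<j}(w_j-w_i)^d\prod_iw_i^{-s}dw_i$. Therefore
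$$
(I^Af)(\z)=C_1\int_{C_A^{(r)}}\Psi
$$
for some constant $C_1$. Here $C_A$ is the unit circle starting at $-1$, indented
to enclose exactly the $\zeta_j$ with $j\notin A$. Neither $C_1$ nor the initial
branch of $\psi$ depends on $A$, since the formulas for all the $H_A$ agree near
$w=-e$, $z_j=e$.

Let $C$ be a loop based at $w_0$ along which $\psi$ is multiplied by $\chi$.
Integrate $m$ consecutive variables of $\Psi$ over $C^{(m)}$ and differentiate in
$w_0$. The two ends of $C$ together contribute
\begin{equation}\label{base}
\chi\,(-1)^{d(m-1)}-1
\end{equation}
times the integral over $C^{(m-1)}$ with the first of these variables frozen at
$w_0$. We use this twice.

First, (\ref{base}) vanishes for $C=C_A$ and $m=r$, since
$\chi=(-1)^{d(k-|A|)}$. So we may move the base point from $-1$ to $\frac12$
through the lower half of the unit disc. Let $\gamma_j$ go straight from
$\frac12$ towards $\zeta_j$, once around it counterclockwise, and back. Then $C_A$
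is homotopic to the product of the $\gamma_j$ with $j\notin A$, in increasing
order, followed by $\gamma_0$. Also $\gamma_1\cdots\gamma_k$ is homotopic to
$\gamma$.

Second, integration over $\gamma_j^{(m)}$ gives zero if $j\ge1$ and $m\ge2$.
Indeed, the derivative in the base point vanishes: for $m=2$ by (\ref{base}) with
$\chi=(-1)^d$, and for $m>2$ by induction. So we may replace $\gamma_j$ by a circle
of radius $\rho$ about $\zeta_j$. The integral is then
$O(\rho^{m(1-\nu_j+(m-1)a)})$, which tends to $0$ because $\nu_j\le a$.

Thus the integral over $C_\emptyset^{(r)}$ is a sum of terms $\Phi_J$, where
$J\subset\{1,\dots,k\}$ and $|J|\le r$. In $\Phi_J$ one variable lies on each
$\gamma_j$ with $j\in J$, and the last $l=r-|J|$ variables lie on $\gamma_0$.
Deleting the loops indexed by $A$ changes the branch of $\psi$ on the later
$\gamma_j$, but not on $\gamma_0$. Hence
$$
(I^Af)(\z)=C_1\sum_{J\cap A=\emptyset}(-1)^{d\,n(A,J)}\Phi_J,\qquad
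n(A,J)=\#\{(i,j)\in A\times J;\ i<j\}.
$$

We compute the coefficient of $C_1\Phi_J$ in $\sum_A\varsigma_At^{|A|}I^Af$. For
even $d$ it is $(1-t)^l$. For odd $d$ the complement of $J$ has $l+1$ elements.
If $i$ is the $p$-th of them, then $i+\#\{j\in J;\ j>i\}\equiv p+|J|\pmod2$.
Since $|A|$ is even, the coefficient is the even part of
$\prod_{p=1}^{l+1}(1+(-1)^pt)$, which is $(1-t^2)^{\lceil l/2\rceil}$.

In both cases the coefficient depends only on $l$. The sum of the $\Phi_J$ with
$|J|=r-l$ is the integral of $\Psi$ over $\gamma^{(r-l)}\times\gamma_0^{(l)}$. So
$$
\sum_A\varsigma_A\,t^{|A|}(I^Af)(\z)
=C_1\sum_l(1-t^\kappa)^{\lceil l/\kappa\rceil}
\int_{\gamma^{(r-l)}\times\gamma_0^{(l)}}\Psi .
$$
Now let $\theta\to0$ and use Theorem \ref{main}. Setting $t=1$ and $f=1$ shows
that $E_01=1$. The last assertion holds because $\P_q$ commutes with
$K_{\BB C}$.
\end{proof}

\begin{cor}\label{even}
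If $d$ is even and $f\in\Zh$, then
$$
(\P_qf)(e)=\frac{(-1)^qC_1}{q!\,(r-q)!}\oint\!\cdots\!\oint f^\natural(w)
\prod_{i<j}(w_j-w_i)^d\prod_i\frac{dw_i}{(w_i-1)^s},
$$
where $q$ variables run over $|w|=\frac12$ and the other $r-q$ over $|w|=2$.
\end{cor}

\begin{proof}
The integrand is symmetric and single-valued, so $C^{(m)}$ may be replaced by
$C^m/m!$. By the binomial formula, the sum in Theorem \ref{contour} is $C_1/r!$
times the integral over $(\gamma+\gamma_0-t\gamma_0)^r$. Finally,
$\gamma+\gamma_0$ is homologous to the circle $|w|=2$.
\end{proof}

\section{The Quaternionic Case}\label{quat-section}

Let $V$ be the Hermitian $2\times2$ complex matrices. Then $\VC=\HC$, $\Delta=N$,
$S=U(2)$ and $d\sigma=\frac i{2\pi^3}N(W)^{-2}dV$. The $I^A$ are the four
integrals $I^{\pm\pm}$, and all parts of Theorems \ref{main} and \ref{rough}
apply. Put
$$
\Gamma=\bigl\{u\operatorname{diag}(w_1,w_2)u^{-1};\ u\in U(2),\ |w_1|=2,\
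|w_2|=\tfrac12\bigr\}\simeq S^2\times S^1\times S^1 .
$$

\begin{cor}
With a suitable orientation of $\Gamma$, for all $f\in\Zh$ and all invertible $Z$,
$$
(\P^0f)(Z)=\frac i{2\pi^3}\int_{W\in Z\Gamma}\frac{f(W)\,dV}{N(W-Z)^2}.
$$
\end{cor}

\begin{proof}
We may take $Z=1$. In the variables $(u,w_1,w_2)$ the form $dV$ is
$(w_1-w_2)^2dw_1\wedge dw_2$ times an invariant area form on $S^2$. For
$|w_1|=|w_2|=2$ these variables cover $2\cdot U(2)$ twice. Comparing the
Cauchy--Szeg\H o formula with Corollary \ref{even} for $q=0$ shows that
$\frac i{2\pi^3}$ times the area form has total mass $\pm C_1$. Now use Corollary
\ref{even} for $q=1$.
\end{proof}

In \cite{FL2} the limit (\ref{FL}) is stated over all pairs with
$N(Z_1-Z_2)\ne0$. A further restriction is needed, and conditions on the
eigenvalues of $Z_1Z_2^{-1}$ do appear in the later treatments \cite{FL3,FL4}. We
record the short computation showing that chains, in either order, form the
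exact approach region.

\begin{prop}
Let $Z\in U(2)$ and $Z_j=Z\Cay(X_j)$, where $(X_1,X_2)$ runs through a sequence in
$V^2$ tending to $0$ with $N(X_1-X_2)\ne0$. Then (\ref{FL}) holds along this
sequence for all $f\in\Zh$ if and only if $X_1-X_2$ is eventually definite.
\end{prop}

\begin{proof}
The sum $I^{+-}+I^{-+}$ is symmetric in $Z_1,Z_2$, so Theorem \ref{main} gives
sufficiency. Let $e^{i\alpha_1},e^{i\alpha_2}$ be the eigenvalues of
$Z_1Z_2^{-1}$, with $\alpha_j\to0$. By (\ref{cayley}),
$\alpha_1\alpha_2\sim4N(X_1-X_2)$. For $f=N^{-1}$ it is computed in
\cite[Section 6]{FL2} that
$$
(I^{+-}f)(Z_1,Z_2)=
\frac{\log(1-e^{i\alpha_1})-\log(1-e^{i\alpha_2})}
{N(Z_2)\,(e^{i\alpha_2}-e^{i\alpha_1})},
$$
where the logarithms come from power series and so are principal. Since
$\log(1-e^{i\alpha})-\log(1-e^{-i\alpha})=i(\alpha-\pi\sgn\alpha)$,
$$
\bigl((I^{+-}+I^{-+})f\bigr)(Z_1,Z_2)
=i\,\frac{\alpha_1-\alpha_2-\pi(\sgn\alpha_1-\sgn\alpha_2)}
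{N(Z_2)\,(e^{i\alpha_2}-e^{i\alpha_1})}.
$$
This tends to infinity along any subsequence with $X_1-X_2$ indefinite.
\end{proof}

\begin{rem}
The results transfer to the anti de Sitter deformation of \cite{FL2}. Put
$T=(1+\mu^2N(X))^{1/2}$ and $Y=X/(T+1)$, so that $\mu^2N(Y)=(T-1)/(T+1)$. The basis
functions $f_{k,l,m,n}(X)$ defined there are then
$\mu^{2k}(T+1)^{-2}\,t^l_{m\,\underline n}(Y)N(Y)^k$. Hence
$f\mapsto(T+1)^{-2}f(Y)$ maps $\Zh^+$, $\Zh^0$, $\Zh^-$ onto $\Zh^+_\mu$,
$\Zh^0_\mu$, $\Zh^-_\mu$, and conjugates the projectors above to the deformed ones.
\end{rem}

\end{document}
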